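# Sharp Stability Criteria along the Supersymmetric Directions of the Landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a supersymmetric spectator sector with $N\gg1$ fields is free of tachyons in a supergravity theory with spontaneously broken supersymmetry. For the Gaussian ensemble of Sousa and Ortiz we obtain a criterion that is necessary and sufficient away from the marginal case. It holds for couplings of any strength, any Hubble scale and any bounded curvature of the scalar manifold. The criterion involves one explicit function: its maximum is the lightest squared mass, and the area under its positive part is the exact exponent of the probability of a tachyon. For nearly no-scale models with mixing $\epsilon$, the known requirement $\epsilon\ll N^{-2}$ is needed only when a certain averaged curvature is negative. It becomes $\epsilon\ll N^{-3/2}$ when this average vanishes, and is independent of $N$ when it is positive. We also find the exact phase boundary of the vacua with light fermions, and a criterion with explicit errors for any fermion spectrum at finite $N$.

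## 1 Introduction

Cosmological models based on type IIB flux compactifications [1, 2] usually freeze hundreds of complex structure moduli at a supersymmetric configuration, and break supersymmetry in a much smaller sector. The frozen fields must remain stable once the two sectors are coupled. A direct check is rarely possible, which motivates a statistical treatment of the couplings [3].

For generic supergravities, Marsh, McAllister and Wrase [4] approximated the spectrum of the Hessian by a free convolution and found numerically that de Sitter minima are exponentially rare (see also [5]). The probability of a supersymmetric minimum was computed exactly in [6].

Sousa and Ortiz [7] showed that a consistently truncated supersymmetric sector behaves much better. They derived necessary conditions for its stability from the diagonal elements of the Hessian. They solved the case of a separable Kähler function, treated a non-separable term of size $\epsilon$ to first order, and found regimes that are stable with probability close to one. Achúcarro, Ortiz and Sousa [8] then observed that, if some fermions are heavier than the gravitino, there are many nearly massless scalars. Requiring that none of them be sensitive to the corrections gave the bound $\epsilon\ll\pi^2/(16N^2)$. Since $\epsilon$ scales as the inverse volume of the compactification, this bound is severe.

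These works do not locate the boundary of the stable region once the sectors interact. Diagonal elements miss the repulsion between light modes, and ordinary perturbation theory fails when the mixing of these modes exceeds their spacing.

The purpose of this paper is to find that boundary without expanding in the couplings. Our main result, eqs. (3.3)–(3.5), gives the limiting mass of the lightest scalar, the exact exponential rate at which tachyons occur in the stable phase, and a suppression of stability by $e^{-cN^2}$ when the bulk of the spectrum is tachyonic. It has three consequences.

- There is an open region of parameters where all the conditions of [7] hold with probability tending to one, while the sector is unstable with probability tending to one.
- The $N^{-2}$ scaling of [8] is optimal in only one of three cases. We find the optimal scaling in the other two.
- Vacua whose heaviest fermion has mass $m_h<1$, in units of the gravitino mass, tolerate random couplings of size $(1-m_h)^{5/4}$ as $m_h\to1$. The estimate in [7] was $1-m_h$.

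Our methods build on work in random matrix theory. The main proof uses the spherical integrals of Guionnet and Maïda [9] and the tilting strategy of Guionnet and Husson [10]. That strategy has been applied to sums of matrices [11] and recently to polynomials in Gaussian matrices [12]. Expressing a rate function through two branches of a Stieltjes transform is familiar from [11, 13]. The supergravity Hessian is built from matrices of symmetry class CI and contains an arbitrary curvature term, so we give a complete proof. An explicit solution is possible because its averaged spherical integral is elementary.

Section 2 defines the model and section 3 states the criteria. Section 4 applies them to Minkowski vacua and to inflation, and section 5 compares the outcome with earlier results. The longer proofs are in the appendices.

## 2 The model of the supersymmetric sector

### 2.1 Form of the Hessian

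We use the conventions of [7], with Kähler function $G=K+\log|W|^2$ and all masses in units of $m_{3/2}$. The sector of interest has $N$ canonically normalised complex fields. They satisfy $G_\alpha=0$ for every value of the remaining fields, so their block of the Hessian decouples. With $X$ the sGoldstino direction, define

$$
M_{\alpha\beta}=\nabla_\alpha G_\beta,\qquad D_{\alpha\beta}=\nabla_XM_{\alpha\beta},\qquad B_{\alpha\bar\beta}=-R_{X\bar X\alpha\bar\beta},
$$

$$
\gamma=\frac{V}{3m_{3/2}^2}\ge0,\qquad f=\sqrt{3(\gamma+1)} .
$$

The fermion mass matrix $M$ and its derivative $D$ are complex symmetric. The matrix $B$ is Hermitian, and its diagonal elements are bisectional curvatures.

We regard $\mathbb C^N$ as $\mathbb R^{2N}$, with $\langle x,y\rangle=\mathrm{Re}\,x^\dagger y$. A complex symmetric matrix defines a real symmetric operator, denoted by the corresponding calligraphic letter: $\mathcal Mz=M\bar z$. The Hessian derived in [7] is

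$$
\mathcal H=(\mathcal M+1)(\mathcal M+3\gamma+1)+f\,\mathcal D+f^2B. \tag{2.1}
$$

We call its lowest eigenvalue $\mu^2_{\min}$, and write $\mathbb P_{\rm stable}=\mathbb P(\mu^2_{\min}\ge0)$.

Let $M=U\,\mathrm{diag}(m_\lambda)\,U^T$ be the Takagi factorisation, and let $u_\lambda$ be the columns of $U$. Then $u_\lambda$ and $iu_\lambda$ are eigenvectors of $\mathcal M$ with eigenvalues $\pm m_\lambda$. The necessary conditions of [7] say that the diagonal of $\mathcal H$ in this basis is non-negative:

$$
(m_\lambda\pm1)\big(m_\lambda\pm(3\gamma+1)\big)\pm f\,\mathrm{Re}\,u_\lambda^\dagger D\bar u_\lambda+f^2\,u_\lambda^\dagger Bu_\lambda\ \ge\ 0. \tag{2.2}
$$

### 2.2 Distribution of the couplings

Let $\mathrm{CI}(v)$ be the ensemble of complex symmetric matrices whose entries on and above the diagonal are independent circular Gaussians, with $\mathbb E|M_{\alpha\beta}|^2=v(1+\delta_{\alpha\beta})/N$. It is invariant under $M\to UMU^T$. We take

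$$
M\in \mathrm{CI}(m_h^2/4),\qquad D=\kappa M+D',\qquad D'\in\mathrm{CI}(\sigma^2/4), \tag{2.3}
$$

with $D'$ independent of $M$, $m_h>0$, $\sigma\ge0$ and $\kappa\in\mathbb C$. At large $N$ the fermion masses fill the interval $[0,m_h]$.

Symmetric tensors form an irreducible representation of $U(N)$. By Schur's lemma, (2.3) is therefore the most general centred, isotropic, jointly Gaussian law of $(M,D)$. For $\kappa=0$, $\sigma$ is the parameter $\sigma_D$ of [7].

As in [7], the geometry is not random. We assume only that $\|B\|$ stays bounded, and that the eigenvalue distribution and the lowest eigenvalue of $B$ converge as $N\to\infty$.

Write $3\gamma+2+f\kappa=2ae^{i\phi}$ with $a\ge0$. Absorbing the phase in $M$ changes neither its law nor $\mathcal M^2$. Completing the square gives

$$
\mathcal H=(\mathcal M+a)^2+\mathcal S+A,\qquad A=3\gamma+1-a^2+f^2B. \tag{2.4}
$$

Here $M\in\mathrm{CI}(v)$ and $S=fD'\in\mathrm{CI}(w)$ are independent, with

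$$
v=m_h^2/4,\qquad w=f^2\sigma^2/4 .
$$

We denote the limiting eigenvalue distribution of $A$ by $\nu$, and the limit of its lowest eigenvalue by $A_{\min}$. The latter may lie below the support of $\nu$.

## 3 Necessary and sufficient conditions for metastability

### 3.1 Random fermion masses

For a compactly supported probability measure $\rho$ with lower edge $e_\rho$, the function

$$
g_\rho(E)=\int\frac{d\rho(x)}{x-E},\qquad E<e_\rho,
$$

increases from $0$ to a limit $g^*_\rho\le\infty$. Let $\omega_\rho(g)$ be its inverse, continued by the constant $e_\rho$ for $g\ge g_\rho^*$. For $g>0$ define

$$
R(g)=\frac{v}{1+vg}+\frac{a^2}{(1+2vg)^2}-wg, \tag{3.1}
$$

$$
\Psi(g)=\min\{\omega_\nu(g),A_{\min}\}+R(g),\qquad \Lambda=\sup_{g>0}\Psi(g). \tag{3.2}
$$

We also need the bulk quantities $\Psi_b=\omega_\nu+R$ and $\Lambda_b=\sup\Psi_b\ge\Lambda$. They coincide with $\Psi$ and $\Lambda$ unless $B$ has eigenvalues below its bulk. In the language of free probability, the first two terms of (3.1) are the $R$-transform, evaluated at $-g$, of the square of a shifted semicircular variable, a law studied in [14].

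Our main result is the following. It holds for all values of $\gamma,m_h,\sigma,\kappa$ and all $B$ allowed in section 2. Here and below, $c$ and $C$ are positive constants independent of $N$, and bounds that contain them hold for large $N$.

- **Lightest mass.** For every $\delta>0$,
$$
\mathbb P\big(|\mu^2_{\min}-\Lambda|>\delta\big)\le e^{-cN}. \tag{3.3}
$$

- **Probability of a lighter mode.** For every $E<\Lambda$,
$$
\lim_{N\to\infty}\frac1N\log\mathbb P(\mu^2_{\min}<E)=-I(E),\qquad I(E)=\int_0^\infty\big(\Psi(g)-E\big)_+\,dg . \tag{3.4}
$$
If $\sigma=0$, the single value $E=A_{\min}$ is excluded.

- **Tachyonic bulk.** The spectral distribution of $\mathcal H$ converges, and the lower edge of its limit is $\Lambda_b$. If $\Lambda_b<0$, then
$$
e^{-CN^2}\le\mathbb P_{\rm stable}\le e^{-cN^2}. \tag{3.5}
$$

The proof is in appendix A. In particular, *$\mathbb P_{\rm stable}\to1$ if $\Lambda>0$, and $\mathbb P_{\rm stable}\to0$ if $\Lambda<0$.* We also show there that $\Psi$ has at most one local maximum, so any local maximum equals $\Lambda$.

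For calculations it is convenient to use $t=1+2vg$, in terms of which

$$
R(g)-\frac1g=\frac{a^2}{t^2}-\frac{m_h^2}{t^2-1}-\frac{f^2\sigma^2}{2m_h^2}(t-1). \tag{3.6}
$$

As a check, take a separable Minkowski vacuum with $m_h<1$. Then $\Psi=t^{-2}-m_h^2/(t^2-1)$, whose maximum is the known gap $(1-m_h)^2$. For $0<E<\Lambda$, the distance between the two solutions of $\Psi(g)=E$ is

$$
-I'(E)=\frac{2\sqrt{(1-\sqrt E)^2-m_h^2}}{m_h^2\sqrt E}.
$$

Integration gives $I=2\sqrt{x(1+x)}-2\log(\sqrt x+\sqrt{1+x})$, with $x=(1-\sqrt E)^2/m_h^2-1$. This is the Wishart tail quoted in appendix A of [7].

### 3.2 Arbitrary fermion masses at finite $N$

Actual flux spectra can differ from the CI law [15], so it is useful to have a criterion in which only $D'$ is random. Write $\mathcal H=\mathcal H_0+\mathcal S$, where $\mathcal H_0$ is any fixed real symmetric operator with eigenvalues $h_1\le\dots\le h_{2N}$, and let $w>0$. Define

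$$
\Lambda_N=\max_{\omega<h_1}\Big[\omega-\frac{w}{2N}\sum_{j=1}^{2N}\frac1{h_j-\omega}\Big]. \tag{3.7}
$$

In appendix B we prove that, for every $N\ge1$ and $r>0$,

$$
\mathbb P\Big(|\mu^2_{\min}-\Lambda_N|>(2\sqrt2+r)\sqrt{w/N}\Big)\le2e^{-r^2/2}. \tag{3.8}
$$

The error is independent of the fermion masses and of the curvature.

This criterion also covers theories without a consistent truncation. Suppose the remaining fields have a positive definite Hessian block $\mathcal H_l$ and mix with our sector through a block $\mathcal C$, both independent of $S$. By the Schur complement, the full theory is stable precisely when $\mathcal H_0-\mathcal C\mathcal H_l^{-1}\mathcal C^T+\mathcal S\ge0$, and (3.8) applies to this operator.

Expression (3.7) is a case of Lehner's formula for the edge of a free operator [16]. Comparisons with that edge are known for general Gaussian matrices [17] and for GUE models [18]. Estimate (3.8) is a two-sided version for class CI with explicit constants.

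## 4 Stability of Minkowski vacua and inflationary trajectories

### 4.1 The critical curvature

If $B$ is a multiple of the identity, then $\omega_\nu(g)=A-1/g$. Equation (3.6) gives $\Lambda=f^2(B-B_c)$, where

$$
B_c=\frac{1}{f^2}\Big\{a^2-3\gamma-1+\inf_{t>1}\Big[\frac{m_h^2}{t^2-1}-\frac{a^2}{t^2}+\frac{f^2\sigma^2}{2m_h^2}(t-1)\Big]\Big\}. \tag{4.1}
$$

The same number constrains an arbitrary geometry. Let $\bar B$ and $\bar A$ be the mean eigenvalues of $B$ and $A$, and let $B_{\min}$ be the limiting lowest eigenvalue of $B$. Monotonicity and Jensen's inequality give $A_{\min}-1/g\le\omega_\nu(g)\le\bar A-1/g$. Hence

$$
f^2(B_{\min}-B_c)\ \le\ \Lambda\ \le\ \Lambda_b\ \le\ f^2(\bar B-B_c). \tag{4.2}
$$

Thus *typical stability requires the average bisectional curvature to be at least $B_c$*. The curvature bounds tabulated in [7] restrict only the largest one.

To compare with (2.2), take $\kappa=0$ and isotropic $B$. For $\sigma=0$, (4.1) reduces to

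$$
B_c^0=\frac{\tfrac94\gamma^2-\big(1+\tfrac32\gamma-m_h\big)_+^2}{3(\gamma+1)} . \tag{4.3}
$$

For $\sigma>0$ the infimum is attained at a finite $t>1$, so $B_c>B_c^0$. On the other hand, the numbers $\mathrm{Re}\,u_\lambda^\dagger D\bar u_\lambda$ are Gaussians of variance $\sigma^2/4N$, and the largest of their moduli tends to zero. The conditions (2.2) therefore hold with probability tending to one whenever $B>B_c^0$. Throughout the window $B_c^0<B<B_c$ they are satisfied, and yet $\mathbb P_{\rm stable}\le e^{-cN^2}$.

### 4.2 Minkowski vacua

#### 4.2.1 Fermions lighter than the gravitino

Set $\gamma=\kappa=B=0$ and $m_h<1$. As $\sigma$ grows, $\Lambda$ decreases strictly from $(1-m_h)^2$ to $-\infty$, so it vanishes at a unique value $\sigma_c$. The equations $\Psi=\Psi'=0$ are linear in $m_h^2$ and $\sigma^2/m_h^2$. Solving them gives the exact phase boundary, parametrised by $t>1$:

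$$
m_h^2=\frac{(3t-2)(t-1)(t+1)^2}{t^3(3t+1)},\qquad \sigma_c^2=\frac{4(3t-2)(t+1)^2}{3\,t^6(3t+1)^2}. \tag{4.4}
$$

As $t\to1$ we get $m_h\to0$ and $\sigma_c\to1/\sqrt3$, as expected for $\mathcal H=1+\sqrt3\,\mathcal D$. These vacua therefore survive couplings of order one when the fermions are light enough.

At large $t$ we have $1-m_h^2\simeq5/(3t^2)$ and $\sigma_c^2\simeq4/(9t^5)$, so

$$
\sigma_c\simeq\frac23\Big[\frac65(1-m_h)\Big]^{5/4}\qquad (m_h\to1). \tag{4.5}
$$

The condition $\sigma\ll1-m_h$ used in [7] is thus not sufficient close to $m_h=1$.

#### 4.2.2 Weak mixing and heavy fermions

Now let $\gamma=0$ and $m_h>1$. We describe a quasi-separable Kähler function by

$$
B=\epsilon\hat B,\qquad\kappa=\epsilon\hat\kappa,\qquad\sigma=\epsilon\hat\sigma,
$$

with $N^{-1}\mathrm{tr}\hat B$ independent of $N$. Two combinations of the couplings control stability:

$$
\beta=\frac3N\mathrm{tr}\hat B-\sqrt3\,\mathrm{Re}\,\hat\kappa,\qquad s^2=\tfrac34\hat\sigma^2+9\,\mathrm{Var}\,\hat B . \tag{4.6}
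$$

Here $\mathrm{Var}\,\hat B$ is the variance of the limiting eigenvalue distribution, and we assume $s>0$. For uncorrelated couplings, $\beta$ is three times the average bisectional curvature in units of $\epsilon$.

We have $a=1+O(\epsilon)$ and $\bar A=\epsilon\beta-\frac34\epsilon^2|\hat\kappa|^2$. For $\epsilon g\ll1$, inverting the moment expansion of $g_\nu$ gives

$$
\omega_\nu(g)=\bar A-\frac1g-9\epsilon^2g\,\mathrm{Var}\,\hat B+O(\epsilon^3g^2),
$$

which lies below $A_{\min}$. Put $g=\xi\epsilon^{-2/3}$ and use (3.6). As $\epsilon\to0$,

$$
\epsilon^{-4/3}(\Psi-\epsilon\beta)\ \longrightarrow\ -\frac{4(m_h^2-1)}{m_h^4\,\xi^2}-s^2\xi ,
$$

locally uniformly in $\xi>0$. The limit has a unique interior maximum. Hence $\Psi$ has a nearby local maximum, which must be its global one. This yields

$$
\Lambda=\epsilon\beta-3\Big(\frac{\epsilon s}{m_h}\Big)^{4/3}(m_h^2-1)^{1/3}+o(\epsilon^{4/3}). \tag{4.7}
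$$

Only the average $\beta$ enters at first order, even if many directions have negative curvature. The random coupling $D'$ and the anisotropy of the curvature first contribute at the non-analytic order $\epsilon^{4/3}$.

Equation (4.7) takes $N\to\infty$ first. The joint limit is treated in appendix C, with the following outcome.

- If $\beta>0$, there is an $\epsilon_0>0$ independent of $N$ such that
$$
\mathbb P\big(\mu^2_{\min}\ge\epsilon\beta/2\ \text{ for all }0<\epsilon\le\epsilon_0\big)\ge1-e^{-cN}. \tag{4.8}
$$

- If $\beta=0$, then
$$
\mathbb P_{\rm stable}\to1\ \text{ if }\epsilon N^{3/2}\to0,\qquad \mathbb P_{\rm stable}\to0\ \text{ if }\epsilon N^{3/2}\to\infty. \tag{4.9}
$$

- If $\beta<0$, then
$$
\mathbb P_{\rm stable}\to1\ \text{ if }\epsilon N^{2}\to0,\qquad \mathbb P_{\rm stable}\to0\ \text{ if }\epsilon N^{2}\to\infty. \tag{4.10}
$$

With $\epsilon\sim1/\mathcal V$, the requirement $\mathcal V\gg N^2$ on the volume [8] is therefore necessary only in the third case.

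### 4.3 Inflationary trajectories

The results of section 3 hold at every point of an inflationary trajectory where (2.1) applies, with $\gamma\simeq H^2/m_{3/2}^2$. If $\Lambda>\gamma$, all spectators are typically heavier than the Hubble scale. The exponent for the probability of an exception is given by (3.4) with $E=\gamma$.

The threshold simplifies at large $\gamma$. For $\kappa=0$, the operator $(3\gamma+2)\mathcal M+f\mathcal D$ is again of class CI, with spectral edge $\sqrt{(3\gamma+2)^2m_h^2+f^2\sigma^2}$. The remaining term $\mathcal M^2$ shifts eigenvalues by at most $m_h^2+o(1)$. At fixed $m_h$, and uniformly in $\sigma$, it follows that

$$
B_c=\sqrt{m_h^2+\frac{\sigma^2}{3(\gamma+1)}}-1+O(1/\gamma). \tag{4.11}
$$

For $B=0$ and $m_h<1$, the largest tolerable coupling grows as $\sigma_c\simeq\sqrt{3\gamma(1-m_h^2)}$. At a high inflationary scale, the stability of these configurations does not require an approximately separable Kähler function.

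## 5 Summary and discussion

We have located the stability boundary of a truncated supersymmetric sector for the most general isotropic Gaussian couplings and an arbitrary bounded curvature matrix. The table compares our criteria with those of [7, 8]. Its last three rows refer to Minkowski vacua.

| Regime | Earlier condition | Sharp condition |
|---|---|---|
| General couplings | (2.2), necessary only | $\Lambda>0$, with exact tachyon exponent (3.4) |
| $m_h>1$, isotropic $B$, $\kappa=0$, small $\sigma$ | $B\ge\sigma/\sqrt3$, sufficient only | $B>B_c\simeq\big(\tfrac{\sqrt3\sigma}{2m_h}\big)^{4/3}(m_h^2-1)^{1/3}$ |
| $m_h<1$, $B=\kappa=0$ | $\sigma\ll1-m_h$ | $\sigma<\sigma_c$, eq. (4.4) |
| $m_h>1$, weak mixing | $\epsilon\ll N^{-2}$ | $\epsilon\le\epsilon_0$, $\epsilon\ll N^{-3/2}$ or $\epsilon\ll N^{-2}$, for $\beta>0$, $\beta=0$ or $\beta<0$ |

The main physical conclusion is that a very large supersymmetric sector can be stable without light fermions, without a mass hierarchy, and without a volume that grows with $N$. Weak mixing with $\beta>0$ is enough.

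These statements concern the ensemble (2.3), and the exponent (3.4) need not extend to non-Gaussian couplings. As in [7], configurations are not weighted by the density of flux vacua, and the supersymmetry breaking sector must be checked separately [19]. We have not computed the constant in the $N^2$ law (3.5), nor treated the marginal case $\Lambda=0$. A natural next step is to compute the sign of $\beta$ from the $\alpha'$ and loop corrections of specific compactifications.

## A The lightest mass and its fluctuations

We write $\tau=(2N)^{-1}\mathrm{tr}$ on $\mathbb R^{2N}$. The plan is to evaluate one spherical integral in two ways. The comparison first determines the limiting spectrum, and then the rate function of $\mu^2_{\min}$.

### A.1 The shape of $\Psi$

For $g<g_\nu^*$ let $q_k=\int(x-\omega_\nu(g))^{-k}d\nu(x)$. Then $q_1=g$, and $r(g):=g^2\omega_\nu'(g)=q_1^2/q_2$. The Cauchy–Schwarz inequality gives $r\le1$ and

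$$
\frac{d\log r}{d\omega_\nu}=\frac{2q_2}{q_1}-\frac{2q_3}{q_2}\le0 .
$$

Differentiating (3.6), we find

$$
g^2\Psi_b'=(r-1)+p-wg^2,\qquad p=\frac{4t}{(t+1)^2}\Big[1-\frac{a^2}{m_h^2}(1-t^{-2})^2\Big].
$$

The terms $r-1$ and $-wg^2$ are non-positive and non-increasing. The function $p$ decreases strictly while it is non-negative, and stays negative once it becomes negative. So $g^2\Psi_b'$ starts at $1$, and is negative after its first zero. For $g\ge g^*_\nu$, the function $\Psi_b=e_\nu+R$ is strictly decreasing.

Hence there is a $g_b\le g_\nu^*$, possibly infinite, such that $\Psi_b'>0$ on $(0,g_b)$ and $\Psi_b$ decreases strictly afterwards. The function $\Psi$ equals $\Psi_b$ until $\omega_\nu$ reaches $A_{\min}$, and equals the decreasing function $A_{\min}+R$ from then on. There is therefore a $g_c\le g_b$ such that $\Psi=\Psi_b$ increases strictly on $(0,g_c)$, and $\Psi$ decreases strictly on $(g_c,\infty)$.

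Finally, $\Psi(0^+)=-\infty$. At infinity, $\Psi$ tends to $-\infty$ if $w>0$ and to $A_{\min}$ if $w=0$.

### A.2 Concentration

For a unit vector $x$, the variables $\langle x,\mathcal Mx\rangle$ and $\langle x,\mathcal Sx\rangle$ are Gaussians with variances $v/N$ and $w/N$. A $\frac14$-net of the sphere with at most $9^{2N}$ points then gives

$$
\mathbb P(\|\mathcal M\|+\|\mathcal S\|>K)\le e^{-cK^2N}\qquad(K\ge K_0). \tag{A.1}
$$

Let $\mathcal H^K$ be obtained from (2.4) by replacing $(\mathcal M+a)^2$ with $\min\{(\mathcal M+a)^2,K^2\}$. In Frobenius norm, $\mathcal H^K$ is an $O(N^{-1/2})$-Lipschitz function of the underlying standard Gaussians. Gaussian concentration [20] has two consequences.

First, $\mathcal H=\mathcal H^K$ outside probability $e^{-cN}$ when $K$ is large. So there are deterministic numbers $\ell_N$ such that, for every $\delta>0$,

$$
\mathbb P(|\mu^2_{\min}-\ell_N|>\delta)\le e^{-cN}. \tag{A.2}
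$$

Second, for every bounded monotone Lipschitz function $h$,

$$
\mathbb P\big(|\tau h(\mathcal H)-\mathbb E\,\tau h(\mathcal H)|>\delta\big)\le e^{-cN^2}. \tag{A.3}
$$

Indeed, $\tau h(\mathcal H^K)$ is $O(1/N)$-Lipschitz and satisfies this bound. The rank of $\mathcal H-\mathcal H^K$ is at most $\mathrm{tr}(\mathcal M+a)^2/K^2$, so interlacing gives

$$
|\tau h(\mathcal H)-\tau h(\mathcal H^K)|\le2\|h\|_\infty\,\frac{a^2+\tau\mathcal M^2}{K^2}.
$$

The variable $\tau\mathcal M^2$ has the law of $vN^{-2}\chi^2_{N(N+1)}$, and exceeds $2v$ with probability at most $e^{-cN^2}$. Taking $K$ large proves (A.3).

By (A.1), every sequence of values of $N$ has a subsequence with two properties. The mean spectral distribution converges to a compactly supported measure $\rho$. The variable $\mu^2_{\min}$ obeys a large deviation principle at speed $N$, with a good rate function $\tilde I$; this follows from exponential tightness [21, Lemma 4.1.23]. We work along such a subsequence. The limits found below do not depend on it, so they hold for the full sequence.

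From (A.3), $\tilde I(\ell)=\infty$ for $\ell>e_\rho$. From $\mathcal H\ge A+\mathcal S$ and (A.1), there is an $L_0>0$ such that $\tilde I(\ell)\ge c\ell^2$ for $\ell\le-L_0$.

### A.3 The spherical integral

For $\theta>0$, let $Z_{\mathcal X}(\theta)=\int e^{-N\theta\langle x,\mathcal Xx\rangle}dx$, with the uniform probability measure on the unit sphere of $\mathbb R^{2N}$. We use the following theorem of [9]. If real symmetric operators $\mathcal X$ have bounded norms, spectral distributions converging to $\rho$, and lowest eigenvalues converging to $\ell$, then

$$
-\frac1N\log Z_{\mathcal X}(\theta)\to F_\rho(\theta,\ell):=\int_0^\theta\Big[\min\{\omega_\rho(g),\ell\}+\frac1g\Big]dg . \tag{A.4}
$$

In our notation the limit given in [9] is $1+\theta\omega+\int\log[\theta(x-\omega)]\,d\rho(x)$, with $\omega=\min\{\omega_\rho(\theta),\ell\}$. Differentiating in $\theta$ gives the form above. The convergence of the largest eigenvalue, also assumed there, can be arranged by passing to subsequences.

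The average of $Z_{\mathcal H}$ can be computed exactly. For a unit vector $x$,

$$
\langle x,\mathcal Hx\rangle=|M\bar x+ax|^2+\langle x,\mathcal Sx\rangle+\langle x,Ax\rangle .
$$

By unitary invariance, the sum of the first two terms has the law of $|M_{11}+a|^2+\sum_{j\ge2}|M_{j1}|^2+\mathrm{Re}\,S_{11}$. The Gaussian integrals give

$$
\mathbb E Z_{\mathcal H}(\theta)=Z_A(\theta)\,\frac{\exp\big[-\frac{N\theta a^2}{1+2v\theta}+\frac{Nw\theta^2}{2}\big]}{(1+2v\theta)(1+v\theta)^{N-1}}
=Z_A(\theta)\,\frac{1+v\theta}{1+2v\theta}\,e^{-N\int_0^\theta R(g)\,dg}. \tag{A.5}
$$

We now evaluate the same average using $\tilde I$. Fix $\delta>0$ and a large $K$. Suppose $\|\mathcal H\|\le K$ and the spectral distribution of $\mathcal H$ lies in a small enough neighbourhood of $\rho$. Then $-N^{-1}\log Z_{\mathcal H}(\theta)$ is within $\delta$ of $F_\rho(\theta,\mu^2_{\min})$ for large $N$, since otherwise a subsequence would contradict (A.4).

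By (A.1) and (A.3), the complementary event has probability at most $e^{-LN}$, where $L$ can be made arbitrarily large by increasing $K$. Both $Z_{\mathcal H}(\theta)$ and $e^{-NF_\rho(\theta,\mu^2_{\min})}$ have second moments at most $e^{CN}$. For the first, this follows from $Z(\theta)^2\le Z(2\theta)$ and (A.5). For the second, use that $F_\rho$ is non-decreasing and $\theta$-Lipschitz in $\ell$, together with $\mu^2_{\min}\ge-C-\|\mathcal S\|$. By Cauchy–Schwarz, the complementary event contributes negligibly to both averages.

Varadhan's lemma [21, Theorem 4.3.1] now applies. Comparing with (A.5), and using (A.4) for $A$, we obtain

$$
\int_0^\theta\Big[\Psi(g)+\frac1g\Big]dg=\min_\ell\big[\tilde I(\ell)+F_\rho(\theta,\ell)\big]\qquad\text{for all }\theta>0. \tag{A.6}
$$

### A.4 The edge of the bulk

Take $\theta$ so small that $\omega_\rho(\theta)\le-L_0$ and $\theta\le cL_0$. For $\ell\ge\omega_\rho(\theta)$ we have $F_\rho(\theta,\ell)=F_\rho(\theta,e_\rho)$. For smaller $\ell$, $F_\rho$ decreases by at most $\theta|\ell|\le\tilde I(\ell)$. Since $\min\tilde I=0$, the right side of (A.6) equals $F_\rho(\theta,e_\rho)$.

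Therefore $\omega_\rho=\Psi_b$ for small $g$, which determines $\rho$ uniquely. By analyticity, the equality extends to $g<\min\{g_\rho^*,g_\nu^*\}$.

Suppose $g_\rho^*<g_b$. Then $\Psi_b'(g^*_\rho)>0$, so the local inverse of $\Psi_b$ continues $g_\rho$ analytically through $e_\rho$, with real values on the real axis. By Stieltjes inversion, $\rho$ would have no mass near its own edge, which is impossible. Hence $\omega_\rho=\Psi_b$ on $(0,g_b)$, and $e_\rho\ge\Lambda_b$.

If $g_\nu^*=\infty$, the equality holds on all of $(0,g_\rho^*)$, where $\omega_\rho$ is strictly increasing. This forces $g_\rho^*=g_b$ and $e_\rho=\Lambda_b$.

In general, replace $A$ by $A'=\max\{A,e_\nu+\eta\}\ge A$, with $\eta>0$. Its limiting distribution $\nu'$ has an atom at its edge, so $g^*_{\nu'}=\infty$. Also $\omega_{\nu'}\le\omega_\nu+\eta$. The previous case gives $e_\rho\le e_{\rho'}=\Lambda_b'\le\Lambda_b+\eta$. Letting $\eta\to0$, we conclude that

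$$
e_\rho=\Lambda_b,\qquad\omega_\rho=\Psi\ \text{ on }(0,g_c),\qquad\omega_\rho\ge\Lambda\ \text{ on }[g_c,\infty). \tag{A.7}
$$

If $\Lambda_b<0$, then $\rho$ has mass on the negative axis, and (A.3) gives the upper bound in (3.5).

For the lower bound, recall that the variables $x_\lambda=m_\lambda^2\ge0$ have joint density proportional to

$$
e^{-N\sum_\lambda x_\lambda/2v}\prod_{\lambda<\lambda'}|x_\lambda-x_{\lambda'}| . \tag{A.8}
$$

Shifting all of them gives $\mathbb P(\min m_\lambda\ge K)=e^{-N^2K^2/2v}$, as in [6]. For large $K$, this event and the independent event $\|\mathcal S\|\le K_0$ together imply $\mathcal H>0$. This proves (3.5).

### A.5 The rate function

Define

$$
\Delta(\theta,\ell)=\int_0^\theta\big[\Psi(g)-\min\{\omega_\rho(g),\ell\}\big]dg .
$$

Equation (A.6) says that $\tilde I(\ell)\ge\Delta(\theta,\ell)$ always, and that for each $\theta$ equality holds at some point $\ell_\theta$. By (A.7) and section A.1, there are two cases.

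- For $\ell<\Lambda$, the integrand vanishes until $\Psi$ first reaches $\ell$, and equals $\Psi-\ell$ afterwards. Hence $\sup_\theta\Delta(\theta,\ell)=I(\ell)$. A value $\theta>g_c$ attains this supremum only if $\Psi(\theta)=\ell$.
- For $\ell\ge\Lambda$, the integrand vanishes up to $g_c$ and is negative afterwards.

The first case gives $\tilde I\ge I$ on $(-\infty,\Lambda)$.

Suppose $g_c<\infty$, and take $\theta>g_c$. Since $\tilde I\ge0$, the second case forces $\ell_\theta<\Lambda$. Then

$$
I(\ell_\theta)\le\tilde I(\ell_\theta)=\Delta(\theta,\ell_\theta)\le I(\ell_\theta).
$$

So $\ell_\theta=\Psi(\theta)$, and $\tilde I=I$ at this point. Varying $\theta$ gives $\tilde I=I$ on $(\Psi(\infty),\Lambda)$. Below $\Psi(\infty)$ both functions are infinite. Lower semicontinuity gives $\tilde I(\Lambda)=0$.

If $g_c=\infty$, then $w=0$ and $\Lambda=\Lambda_b=A_{\min}$. In this case $I=\infty$ below $\Lambda$, so $\tilde I$ is infinite except at $\Lambda$, where it vanishes.

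The function $I$ is non-increasing. It is continuous except possibly at $\Psi(\infty)$, which is the value excluded in (3.4). The large deviation principle therefore gives (3.4).

Finally, $\tilde I(\Lambda)=0$ means that every neighbourhood of $\Lambda$ has probability at least $e^{-o(N)}$. By (A.2) this requires $\ell_N\to\Lambda$, which proves (3.3).

## B The criterion at finite $N$

We use a Gaussian interpolation in the style of Guerra [22], applied to a smoothed lowest eigenvalue of the kind used in [23]. Put $n=2N$. For a real symmetric $\mathcal X$ and $u>0$, let

$$
L(\mathcal X,u)=\max_{\omega<\lambda_{\min}(\mathcal X)}\big[\omega-u\,\tau Q\big],\qquad Q=(\mathcal X-\omega)^{-1}.
$$

Choosing $\omega=\lambda_{\min}-\sqrt u$ shows that $\lambda_{\min}-2\sqrt u\le L\le\lambda_{\min}$. The maximiser is unique and smooth in $(\mathcal X,u)$. It satisfies

$$
u\,\tau Q^2=1,\qquad\text{and hence}\qquad\|Q\|\le\sqrt{n/u}. \tag{B.1}
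$$

Differentiating, with the variation of $\omega$ fixed by (B.1), gives

$$
\partial_uL=-\tau Q,\qquad \frac12\frac{d^2}{dy^2}L(\mathcal X+y\mathcal Y,u)\Big|_{y=0}=-u\,\tau(Q^2\mathcal YQ\mathcal Y)+u\,\frac{[\tau(Q^3\mathcal Y)]^2}{\tau Q^3}.
$$

Let $S_1\in\mathrm{CI}(1)$, and let $J$ be multiplication by $i$. For a unit vector $x$, the vector $\mathcal S_1x$ has independent components. Their variance is $2/n$ along $x$ and $Jx$, and $1/n$ in the other directions. By linearity, for symmetric $\mathcal Y$,

$$
\mathbb E\,\mathcal S_1\mathcal Y\mathcal S_1=\frac1n\big(\mathrm{tr}\,\mathcal Y+\mathcal Y+J\mathcal YJ^T\big).
$$

The covariance of $\langle x,\mathcal S_1x\rangle$ and $\langle x',\mathcal S_1x'\rangle$ is $\frac2n(\langle x,x'\rangle^2-\langle Jx,x'\rangle^2)$. Working in an eigenbasis of $\mathcal Y$, we deduce that $\mathbb E(\mathrm{tr}\,\mathcal Y\mathcal S_1)^2\le\frac2n\mathrm{tr}\,\mathcal Y^2$ for $\mathcal Y\ge0$.

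Consider $\varphi(u)=\mathbb E\,L(\mathcal H_0+\sqrt{w-u}\,\mathcal S_1,u)$. It satisfies $\varphi(w)=\Lambda_N$ and $\varphi(0^+)=\mathbb E\mu^2_{\min}$. Differentiate in $u$ and integrate by parts in the Gaussian variables. The terms proportional to $\tau Q$ cancel by (B.1), leaving

$$
\varphi'(u)=\mathbb E\Big[\frac un\,\tau\big(Q^2(Q+JQJ^T)\big)-u\,\frac{[\tau(Q^3\mathcal S_1')]^2}{\tau Q^3}\Big],
$$

where $\mathcal S_1'$ is an independent copy of $\mathcal S_1$.

The first term lies between $0$ and $2\|Q\|/n$. Averaged over $\mathcal S_1'$, the subtracted term lies between $0$ and $2u\|Q\|^3/n^2\le2\|Q\|/n$. Thus $|\varphi'|\le2/\sqrt{nu}$, and integration gives

$$
|\mathbb E\mu^2_{\min}-\Lambda_N|\le4\sqrt{w/n}=2\sqrt2\,\sqrt{w/N}.
$$

The variable $\mu^2_{\min}$ is an infimum of Gaussians of variance $w/N$. It is therefore a $\sqrt{w/N}$-Lipschitz function of standard Gaussians, and concentration gives (3.8).

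## C The joint limit of weak mixing and many fields

In the setting of section 4.2.2, the Hessian (2.1) is affine in $\epsilon$, and $\mathcal H(0)=(\mathcal M+1)^2\ge0$. Hence

$$
\mathcal H(\epsilon)\ge\frac{\epsilon}{\epsilon_0}\,\mathcal H(\epsilon_0)\qquad(0<\epsilon\le\epsilon_0). \tag{C.1}
$$

If $\beta>0$, (4.7) lets us choose $\epsilon_0$ with $\Lambda>3\epsilon_0\beta/4$. Then (3.3) and (C.1) prove (4.8).

Equation (C.1) also shows that instability persists when $\epsilon$ increases. In proving (4.9) and (4.10) we may therefore assume $\epsilon\le N^{-5/4}$, so that $a-1=o(1/N)$. Write

$$
\mathcal H=(\mathcal M+a)^2+\bar A+\mathcal Y,\qquad\mathcal Y=\mathcal S+A_0,
$$

where $A_0=A-\bar A$ is traceless and has norm $O(\epsilon)$. By invariance, the Takagi matrix $U$ may be taken Haar distributed and independent of the masses. We write $O_P$ for a bound in probability.

### C.1 Fermion masses near the gravitino mass

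The density (A.8) is that of the eigenvalues of $YY^T$, where $Y$ is a real $N\times(N+1)$ Gaussian matrix with entries of variance $v/N$. Since $m_h>1$, the point $1$ lies in the bulk. By [24], the points $N(m_\lambda-1)$ converge in law, up to a constant scale, to the $\mathrm{Sine}_1$ process. Almost surely this process has infinitely many points and none at the origin.

It follows that, for fixed $k$, the $k$ masses closest to $1$ lie at distance $O_P(1/N)$ from it. It also follows that $\max_\lambda|m_\lambda-1|^{-1}=O_P(N)$.

We need a bound on the number $\mathcal N$ of masses with $|m_\lambda^2-1|\le\eta$, and use the argument of [25]. Let $Q=(YY^T-1-i\eta)^{-1}$, so that $\mathcal N\le2\eta\sum_j|Q_{jj}|$. Let $\mathcal N_j\ge\mathcal N-1$ be the same count after deleting row $j$ of $Y$. The Schur complement formula gives $|Q_{jj}|\le CN\eta/\zeta_j$, where, given the other rows, $\zeta_j$ is a $\chi^2$ variable with $\mathcal N_j$ degrees of freedom. Since $\mathbb E[1/\chi^2_d]=1/(d-2)$,

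$$
\mathbb E\big[\mathcal N^2\,1_{\mathcal N\ge4}\big]\le CN\eta^2\sum_j\mathbb E\Big[\frac{\mathcal N_j+1}{\mathcal N_j-2}\,1_{\mathcal N_j\ge3}\Big]\le C'N^2\eta^2 .
$$

Thus $\mathbb E\mathcal N\le C(1+N\eta)$. Summing over dyadic windows, and using the bound on the closest mass, we obtain

$$
T:=\mathrm{tr}\,(\mathcal M+a)^{-2}=O_P(N^2). \tag{C.2}
$$

### C.2 Stability below the thresholds

In the basis $\{u_\lambda,iu_\lambda\}$, every matrix element of $\mathcal Y$ has second moment at most $C\epsilon^2/N$. For $\mathcal S$ this follows from unitary invariance. For $A_0$ it follows from

$$
\mathbb E(u_\lambda^\dagger A_0u_\lambda)^2=\frac{\mathrm{tr}_{\mathbb C}A_0^2}{N(N+1)},\qquad\mathbb E|u_\lambda^\dagger A_0u_{\lambda'}|^2\le\frac{\|A_0\|^2}{N-1}\quad(\lambda\ne\lambda').
$$

Let $\Pi=|\mathcal M+a|^{-1}$. Given the masses, the mean squared Frobenius norm of $\Pi\mathcal Y\Pi$ is at most $C\epsilon^2T^2/N$. By (C.2),

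$$
\|\Pi\mathcal H\Pi-1\|=O_P\big(|\bar A|N^2+\epsilon N^{3/2}\big).
$$

Since $\bar A=\epsilon\beta+O(\epsilon^2)$, this tends to zero under the first hypothesis of (4.9) or of (4.10). Hence $\mathcal H>0$ with probability tending to one.

### C.3 Instability above the thresholds

Fix $k$, and let $x_j=iu_j$ correspond to the $k$ masses closest to $1$. Then

$$
\langle x_j,\mathcal Hx_j\rangle=O_P(N^{-2})+\bar A+\langle x_j,\mathcal Yx_j\rangle . \tag{C.3}
$$

The last term is $O_P(\epsilon N^{-1/2})$. If $\beta<0$ and $\epsilon N^2\to\infty$, the negative term $\bar A$ dominates. This completes the proof of (4.10).

If $\beta=0$, then $\bar A\le0$. The variables $\langle x_j,\mathcal Sx_j\rangle$ are independent Gaussians of variance $w/N$, and they are independent of $U$. Construct $u_1,\dots,u_k$ by Gram–Schmidt from independent standard complex Gaussian vectors $\xi_j$. The orthonormalisation corrections have relative size $O_P(N^{-1/2})$. Also $\xi_i^\dagger A_0\xi_j=O_P(\epsilon\sqrt N)$ for all $i,j$, because $A_0$ is traceless. Hence

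$$
u_j^\dagger A_0u_j=N^{-1}\xi_j^\dagger A_0\xi_j+O_P(\epsilon/N).
$$

Apply Lyapunov's central limit theorem in an eigenbasis of $A_0$. It shows that the $k$ variables $\sqrt N\langle x_j,\mathcal Yx_j\rangle/\epsilon$ converge to independent centred Gaussians of variance $s^2$.

When $\epsilon N^{3/2}\to\infty$, the first term of (C.3) is negligible on this scale. Stability requires all $k$ expressions to be non-negative, so $\limsup\mathbb P_{\rm stable}\le2^{-k}$. Since $k$ is arbitrary, this completes the proof of (4.9).

## References

[1] S. Kachru, R. Kallosh, A. Linde and S. P. Trivedi, Phys. Rev. D 68 (2003) 046005, hep-th/0301240.

[2] V. Balasubramanian, P. Berglund, J. P. Conlon and F. Quevedo, JHEP 03 (2005) 007, hep-th/0502058.

[3] F. Denef and M. R. Douglas, *Distributions of nonsupersymmetric flux vacua*, hep-th/0411183.

[4] D. Marsh, L. McAllister and T. Wrase, *The wasteland of random supergravities*, arXiv:1112.3034.

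[5] T. C. Bachlechner, *On Gaussian random supergravity*, arXiv:1401.6187.

[6] T. C. Bachlechner, D. Marsh, L. McAllister and T. Wrase, *Supersymmetric vacua in random supergravity*, arXiv:1207.2763.

[7] K. Sousa and P. Ortiz, *Perturbative stability along the supersymmetric directions of the landscape*, JCAP 02 (2015) 017, arXiv:1408.6521.

[8] A. Achúcarro, P. Ortiz and K. Sousa, *A new class of de Sitter vacua in string theory compactifications*, arXiv:1510.01273.

[9] A. Guionnet and M. Maïda, *A Fourier view on the R-transform and related asymptotics of spherical integrals*, math/0406121.

[10] A. Guionnet and J. Husson, *Large deviations for the largest eigenvalue of Rademacher matrices*, arXiv:1810.01188.

[11] A. Guionnet and M. Maïda, *Large deviations for the largest eigenvalue of the sum of two random matrices*, Electron. J. Probab. 25 (2020); B. McKenna, *Large deviations for extreme eigenvalues of deformed Wigner random matrices*, Electron. J. Probab. 26 (2021); P. Mergny and M. Potters, *Right large deviation principle for the top eigenvalue of the sum or product of invariant random matrices*, J. Stat. Mech. (2022).

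[12] A. Guionnet, J. Husson and J. Reker, *Large deviations for the largest eigenvalue of a polynomial in Gaussian matrices*, arXiv:2610.25353.

[13] A. Maillard, *Large deviations of extreme eigenvalues of generalized sample covariance matrices*, arXiv:2008.09496.

[14] N. Eisenbaum, *Another failure in the analogy between Gaussian and semicircle laws*, Séminaire de Probabilités XLIV (2012).

[15] C. Brodie and M. C. D. Marsh, *The spectra of type IIB flux compactifications at large complex structure*, arXiv:1509.06761.

[16] F. Lehner, *Computing norms of free operators with matrix coefficients*, Amer. J. Math. 121 (1999) 453.

[17] A. S. Bandeira, M. T. Boedihardjo and R. van Handel, *Matrix concentration inequalities and free probability*, Invent. Math. 234 (2023) 419; A. S. Bandeira, G. Cipolloni, D. Schröder and R. van Handel, *Matrix concentration inequalities and free probability II* (2024); A. S. Bandeira, D. Kunisky, P. Nizić-Nikolac, L. Pesenti and R. Wang, arXiv:2610.01982.

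[18] B. Collins and Y. Yamagishi, *A Sudakov–Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums*, arXiv:2606.21137.

[19] L. Covi, M. Gómez-Reino, C. Gross, J. Louis, G. A. Palma and C. A. Scrucca, JHEP 06 (2008) 057.

[20] G. W. Anderson, A. Guionnet and O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press (2010).

[21] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer (1998).

[22] F. Guerra, Commun. Math. Phys. 233 (2003) 1.

[23] Z. Allen-Zhu, Z. Liao and L. Orecchia, *Spectral sparsification and regret minimization beyond matrix multiplicative updates*, STOC 2015.

[24] S. Jacquot and B. Valkó, *Bulk scaling limit of the Laguerre ensemble*, Electron. J. Probab. 16 (2011) 314.

[25] L. Erdős, B. Schlein and H.-T. Yau, Ann. Probab. 37 (2009) 815.
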